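\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mesh}{\mathcal T}
\newcommand{\Poly}{\mathcal P}
\newcommand{\avg}{\mathcal C}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Idiv}{I^{\mathrm{div}}}
\newcommand{\Icurl}{I^{\mathrm{curl}}}
\newcommand{\sk}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Reynolds-robust multigrid for EDG]{Reynolds-robust multigrid preconditioning for embedded discontinuous Galerkin discretizations of the Oseen equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{65F08, 65F10, 65N30, 65N55, 76D07}

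\begin{abstract}
We construct a multigrid preconditioner for exactly divergence-free embedded and hybridized discontinuous Galerkin discretizations of the Oseen equations with a zeroth-order term. We prove that preconditioned GMRES converges at a rate independent of both the viscosity and the mesh size. For $N$ unknowns, one step costs $O(N\log N)$ operations, all inner solves included. The wind may be any solenoidal Lipschitz field vanishing on the boundary, so vortices and stagnation points are admitted. The result holds on unstructured quasi-uniform meshes in two and three dimensions and needs no elliptic regularity.
\\[1ex]\noindent\textsc{Keywords.} Multigrid method, embedded discontinuous Galerkin, Oseen equations, high Reynolds number, GMRES.
\end{abstract}
\maketitle

\section{Introduction}

The embedded discontinuous Galerkin (EDG) method \cite{CGSS09} is a hybridized discontinuous Galerkin (HDG) method whose skeletal unknown is continuous. It combines the stabilizing fluxes of a discontinuous method with a small number of global unknowns, which makes it attractive for flow problems \cite{NPC15}. For incompressible flow, a continuous velocity trace can be paired with a discontinuous pressure trace, and the discrete velocity is then exactly divergence-free \cite{RW20}.

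Lu, Rupp, and Kanschat \cite{LRK21} proved uniform convergence of a multigrid method for the EDG discretization of Poisson's equation. There are related theorems for HDG \cite{LRK20}, for the Stokes equations \cite{LWKR24}, and for hybrid high-order methods \cite{DDKMR24,BM26}. All of them concern symmetric problems. Flow computations lead instead to the Oseen equations, and one wants a solver whose cost per unknown deteriorates neither under mesh refinement nor for vanishing viscosity.

This has been difficult for every discretization. The classical GMRES bounds for block preconditioners are uniform in the mesh size but not in the viscosity \cite{KS99,LW04}. Augmented Lagrangian preconditioners \cite{BO06,BO11} give robust outer iterations, provided that the augmented velocity block can be inverted. The robustness of multigrid for that block rests on experiments \cite{FMW19}, and a recent version for HDG uses an inexact LU factorization \cite{LRS25}. Even for scalar convection--diffusion, the robust multigrid theorems of \cite{Reu02,OR04} concern model problems with constant wind on structured grids. We know of no earlier solver for a finite element discretization of the Oseen equations on unstructured meshes whose cost is proved to be nearly linear uniformly in the viscosity.

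Here we construct such a solver for enclosed flows (Theorem~\ref{TH:main}). The preconditioner places a multilevel method with downwind sweeps between two projections onto the divergence-free velocities. The central fact is that the projection commutes with the discrete convection operator up to a term that is bounded in a suitable energy norm. For this to hold, the sweeps contain a grad--div term of the size of a first-order artificial viscosity. This term does not enter the discretization.

Several ingredients have precedents. That convection almost commutes with the gradient is the heuristic behind the preconditioners of \cite{Elm99,KLW02}. Convection is treated as a Lie derivative on divergence-conforming spaces in \cite{NC18}. Our sweeps use the Lagrange--Galerkin idea \cite{Pir82}, and semi-Lagrangian operators with a dissipative correction serve as coarse operators in \cite{DFK22}. The analysis uses a nonsymmetric version of the fictitious space lemma \cite{Nep91,Xu96}. We measure the distance of two nonsymmetric operators in a symmetric energy, as in \cite{CKP17}, but we only need this distance to be bounded rather than small.

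The result is asymptotic. Its constants are large, and we report no computations. The preconditioner is additive and uses Lagrange elements on the coarse levels, so it is not homogeneous in the sense of \cite{LRK21}.

Section~\ref{SEC:basics} introduces the discretization and the norms. Section~\ref{SEC:multigrid} describes the method, states the main result, and reduces it to three conditions. These are verified in Sections~\ref{SEC:a1} and~\ref{SEC:a23}. Section~\ref{SEC:cost} counts the operations. Standard finite element results are collected in the appendix.

\section{Model equation and discretization}\label{SEC:basics}

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polytope, and let $0<\nu\le1$. We consider
\begin{equation}\label{EQ:oseen}
 u-\nu\Delta u+b\cdot\nabla u+\nabla\pi=f,\qquad \Div u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
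\end{equation}
The wind $b$ is Lipschitz continuous, $\Div b=0$, and $b=0$ on $\partial\Omega$. We extend it by zero. An implicit time step of any length $\Delta t\le1$ takes the form \eqref{EQ:oseen} after multiplication by $\Delta t$. This only decreases $\nu$ and $b$, so no CFL condition is involved.

Let $\mesh_0,\dots,\mesh_L$ be nested, conforming, shape regular simplicial meshes. The cells of $\mesh_\ell$ have diameters at most, and comparable to, $h_\ell=2^{-\ell}$. We write $h=h_L$. Let $\Lambda\ge1$ be a common Lipschitz constant of $b$ and of its piecewise linear interpolants on these meshes. Fix a degree $p\ge1$ and set
\begin{align*}
 V_\ell&=\{v\in H^1_0(\Omega)^d: v|_T\in\Poly_p^d\ \ \forall T\in\mesh_\ell\},\\
 W&=\{w\in H_0(\Div,\Omega): w|_T\in\Poly_p^d\ \ \forall T\in\mesh_L\},\qquad Z=\{w\in W:\Div w=0\}.
\end{align*}
The skeletal space $M$ consists of the fields on the faces of $\mesh_L$ that lie in $\Poly_p^d$ on each face and vanish on $\partial\Omega$. They are continuous for EDG and discontinuous for HDG. Everything below applies to both choices. We put
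\[
 X=W\times M,\qquad X_0=Z\times M,\qquad N=\dim X,
\]
and write $U=(u,\lambda)$ and $V=(v,\mu)$ for elements of $X$.

We denote the $L^2$ product and norm by $(\cdot,\cdot)$ and $\|\cdot\|$, the cellwise gradient by $\nabla_h$, and the outward normal of a cell by $n$. Moreover,
\[
 \sk{\lambda,\mu}=\sum_{T\in\mesh_L}\int_{\partial T}\lambda\cdot\mu,\qquad
 |w|_{1,h}^2=\|\nabla_hw\|^2+h^{-1}\sum_F\|[w]\|_F^2 .
\]
The last sum runs over all faces of $\mesh_L$, and on boundary faces the jump $[w]$ is the trace.

The viscous term is discretized by any symmetric form $a^{\rm v}$, assembled cell by cell, with
\begin{equation}\label{EQ:visc}
 a^{\rm v}(U,U)\cong\|\nabla_hu\|^2+h^{-1}\sk{u-\lambda,u-\lambda}.
\end{equation}
Examples are the form underlying \cite{LRK21} with penalty $1/h$ and the interior penalty form of \cite{RW20}. For convection we use a Lax--Friedrichs flux with $\tau|_{\partial T}=\max_T|b|+h$. Thus,
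\begin{equation}\label{EQ:form}
 a(U,V)=(u,v)+\nu a^{\rm v}(U,V)-(u,b\cdot\nabla_hv)+\sk{(b\cdot n)\lambda+\tau(u-\lambda),v-\mu}.
\end{equation}
The cell and face pressures of \cite{RW20} are the Lagrange multipliers for the constraint $u\in Z$. Hence the discrete velocity is the solution $U\in X_0$ of
\begin{equation}\label{EQ:discrete}
 a(U,V)=(f,v)\qquad\forall V\in X_0 .
\end{equation}
Once $U$ is known, the pressure follows from a mixed Poisson problem. We let $A\colon X_0\to X_0'$ be the operator of \eqref{EQ:discrete}.

Throughout, the constants in $\lesssim$, $\gtrsim$, $\cong$, and $O(\cdot)$ depend only on $\Omega$, $p$, $\Lambda$, the regularity of the mesh family, and the constants in \eqref{EQ:visc}. They never depend on $\nu$ or $L$.

We need the weights
\begin{equation}\label{EQ:weights}
 \kappa=\nu+h|b|+h^2,\qquad \delta=h^2/\kappa,\qquad\text{for which}\qquad \delta\le1,\quad\delta|b|\le h,\quad\delta|b|^2\le\kappa .
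\end{equation}
Since $\kappa^{1/2}\ge h$ and $|\nabla\kappa^{1/2}|\le\Lambda$, both weights vary by a bounded factor over neighboring cells of $\mesh_L$. On $X$ we define
\begin{align*}
 \|U\|_a^2&=\|u\|^2+\nu\|\nabla_hu\|^2+h\sk{\delta^{-1}(u-\lambda),u-\lambda},\\
 \en U^2&=\|U\|_a^2+\|\delta^{1/2}b\cdot\nabla_hu\|^2+\|\kappa^{1/2}\Div u\|^2,\\
 \|U\|_\delta^2&=\|\delta^{-1/2}u\|^2+h\sk{\delta^{-1}\lambda,\lambda}.
\end{align*}
We call $\en\cdot$ the energy norm. On $X_0$ it is the usual streamline diffusion norm. Inverse inequalities and \eqref{EQ:weights} give $\en U\lesssim\|U\|_\delta$.

Let $\gamma$ be the trace on the skeleton, and let $\iota v=(v,\gamma v)$, so that $\iota V_L\subset X$. For $u,v\in H^1_0(\Omega)^d$ we write
\[
 \en v^2=\|v\|^2+\nu\|\nabla v\|^2+\|\delta^{1/2}b\cdot\nabla v\|^2+\|\kappa^{1/2}\Div v\|^2,\qquad c(u,v)=(b\cdot\nabla u,v).
\]
Then $\en v=\en{\iota v}$ on $V_L$, and $c$ is skew-symmetric. The operator $\avg\colon W\to V_L$ averages the values at each Lagrange node in $\Omega$. We write $I_\ell$ for nodal interpolation of degree $p$ on $\mesh_\ell$, and $\Idiv$, $\Icurl$ for the canonical interpolants of Lemma~\ref{LEM:interp}.

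\begin{lemma}\label{LEM:basic}
For all $U,V\in X$ we have $a(U,U)\cong\|U\|_a^2$ and
\begin{align}
 |a(U,V)-(b\cdot\nabla_hu,v)|&\lesssim\|U\|_a\|V\|_\delta,\label{EQ:b1}\\
 |a(U,V)|+|a(V,U)|&\lesssim\en U\,\|V\|_\delta,\label{EQ:b2}\\
 \|U-\iota\avg u\|_\delta&\lesssim\|U\|_a,\label{EQ:b3}\\
 |a(U,V)-c(\avg u,\avg v)|&\lesssim\en U\,\en V.\label{EQ:b4}
\end{align}
In particular, $\en{\avg u}\lesssim\en U$.
\end{lemma}
\begin{proof}
We integrate by parts on each cell and use $\sk{(b\cdot n)\lambda,\mu}=0$. This gives
\[
 a(U,V)=(u,v)+\nu a^{\rm v}(U,V)+(b\cdot\nabla_hu,v)-\sk{(b\cdot n)(u-\lambda),v}+\sk{\tau(u-\lambda),v-\mu}
\]
and
\[
 a(U,U)=\|u\|^2+\nu a^{\rm v}(U,U)+\sk{(\tau-\tfrac12b\cdot n)(u-\lambda),u-\lambda}.
\]
Since $\tau+\nu/h\cong h/\delta$, the norm equivalence follows, and the discrete trace inequality gives \eqref{EQ:b1}. In the same way, \eqref{EQ:form} gives $|a(V,U)+(v,b\cdot\nabla_hu)|\lesssim\|U\|_a\|V\|_\delta$. These two bounds imply \eqref{EQ:b2}.

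The jumps of $u$ are bounded by the values of $u-\lambda$ on the adjacent cells, so \eqref{EQ:b3} follows from Lemma~\ref{LEM:avg}. By \eqref{EQ:b2} and \eqref{EQ:b3}, we may replace $U,V$ by $\iota\avg u,\iota\avg v$ on the left of \eqref{EQ:b4}. Then only the mass term and the viscous term remain, and they are bounded.
\end{proof}

The form $a$ itself is not uniformly bounded in the energy norm. This is the source of the difficulty.

\section{Multigrid method and main convergence result}\label{SEC:multigrid}

\subsection{The projection operator $\Pi$}\label{SEC:projection}

For $w\in W$, let $g_0\in W$ be the field of least $L^2$ norm with $\Div g_0=\Div w$. It solves a mixed Poisson problem and satisfies
\begin{equation}\label{EQ:g0}
 \|g_0\|\le\|w\|,\qquad (g_0,z)=0\quad\forall z\in Z .
\end{equation}
The field $w-g_0$ is solenoidal, but it slips along the wall. We repair this in a layer of width $r$, where $r$ is the largest $h_\ell$ not exceeding $\max\{h,\sqrt\nu\}$.

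For each boundary vertex $x$ of the mesh of size $r$, let $\varphi_x$ be its hat function and $D_x$ the support of $\varphi_x$. Let $g_x$ minimize $|\cdot|_{1,h}$ among the fields in $W$ that are supported in $D_x$ and have the same divergence as $\Idiv(\varphi_xg_0)$. This is a local Stokes problem. With $\chi=1-\sum_x\varphi_x$ we set
\begin{equation}\label{EQ:Pi}
 Gw=\Idiv(\chi g_0)+\sum_xg_x,\qquad \Pi(w,\mu)=(w-Gw,\ \mu-\gamma\avg Gw).
\end{equation}
Then $\Div Gw=\Div w$, and $G$ vanishes on $Z$. Thus $\Pi$ is a projection of $X$ onto $X_0$. It does not depend on $b$.

\subsection{The downwind sweeps}\label{SEC:sweeps}

A recirculating wind has no global downwind ordering. We therefore sort the points of $\Omega$ by the size and the direction of $b$. Let $\beta_*=80\Lambda(\sqrt\nu+h)$. A \emph{class} is a pair $i=(k,e)$, where $k\ge1$ is an integer and $e$ is one of the $2d$ signed coordinate vectors. We put
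\[
 \beta_i=2^k\beta_*,\qquad \mathcal K_i=\{y\in\mathbb R^d:\beta_i/2\le|y|\le2\beta_i,\ y\cdot e\ge|y|/2\}.
\]
By normalizing a dyadic partition of unity, we obtain functions $\zeta_i$ supported in $\mathcal K_i$ and $\zeta_*$ supported in $\{|y|\le2\beta_*\}$ with
\[
 \zeta_*^2+\sum_i\zeta_i^2=1,\qquad|\nabla\zeta_i|\lesssim\beta_i^{-1},\qquad|\nabla\zeta_*|\lesssim\beta_*^{-1}.
\]
Let $\eta_i=\zeta_i\circ b$ and $\eta_*=\zeta_*\circ b$.

Each class is treated on the level where its mesh P\'eclet number is about one, or on the finest level if that number is larger on all levels. Precisely, $\ell_i$ is the smallest $\ell$ with $h_\ell\le\max\{h,\nu/\beta_i\}$, and
\begin{equation}\label{EQ:Ht}
 H_i=h_{\ell_i}\cong\max\{h,\nu/\beta_i\},\qquad t_i=40H_i/\beta_i .
\end{equation}
The choice of $\beta_*$ gives $\Lambda H_i\le\beta_i/80$ and $\Lambda t_i\le1/2$.

Let $\omega_i$ be the union of the cells $T\in\mesh_{\ell_i}$ whose barycenter $x_T$ satisfies $\operatorname{dist}(b(x_T),\mathcal K_i)\le\Lambda H_i$. It contains every cell that meets the support of $\eta_i$. Classes with empty $\omega_i$ are discarded. Let $\omega_i^*$ be the union of the cells of $\mesh_{\ell_i}$ that touch $\omega_i$. Then
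\begin{equation}\label{EQ:cone}
 \beta_i/8\le b\cdot e\le|b|\le3\beta_i\qquad\text{on }\omega_i^* .
\end{equation}
In particular, each point lies in a bounded number of the sets $\omega_i^*$.

Let $V^i$ consist of the fields in $V_{\ell_i}$ supported in $\omega_i$. Let $Y^i$ consist of the discontinuous fields of degree $p$ on the cells of $\omega_i$. All of them are extended by zero to $\mathbb R^d$. Averaging at the interior nodes of $\omega_i$ defines an $L^2$-bounded projection $O_i\colon Y^i\to V^i$. With the piecewise linear interpolant $b_i$ of $b$ on $\mesh_{\ell_i}$, we define on $Y^i$
\begin{multline*}
 s_i(w,z)=\nu(\nabla O_iw,\nabla O_iz)+t_i(b_i\cdot\nabla O_iw,b_i\cdot\nabla O_iz)\\
 +\beta_iH_i(\Div O_iw,\Div O_iz)+t_i^{-1}(w-O_iw,z-O_iz).
\end{multline*}
Let $S_i$ be the operator on $Y^i$ with $(S_iw,z)=s_i(w,z)$. Since $\nu\lesssim\beta_iH_i$, inverse inequalities give $s_i(w,w)\lesssim t_i^{-1}\|w\|^2$. Hence we can fix $\alpha\cong1$ such that $0\le\alpha t_iS_i\le1$ for all $i$.

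For $0\le\sigma\le t_i$, the map $\Phi_\sigma(x)=x-\sigma b_i(x)$ is a bi-Lipschitz bijection of $\mathbb R^d$. Its Jacobian determinant lies between $(1-\Lambda t_i)^d$ and $(1+\Lambda t_i)^d$. Let $\Sigma_iw$ be the $L^2$ projection of $(1-\Lambda t_i)^{d/2}\,w\circ\Phi_{t_i}$ onto $Y^i$, so that $\|\Sigma_iw\|\le\|w\|$. The sweep inverts the operator $A_i\colon Y^i\to(Y^i)'$ of the form
\begin{equation}\label{EQ:sweep}
 a_i(w,z)=(w,z)+t_i^{-1}\bigl(w-(1-\alpha t_iS_i)\Sigma_iw,\,z\bigr).
\end{equation}

\begin{lemma}\label{LEM:triangular}
If the cells are ordered by increasing $x_T\cdot e$, then $A_i$ is block lower triangular. Each row has a bounded number of nonzero blocks, and the diagonal blocks are multiples of the cell mass matrices.
\end{lemma}
\begin{proof}
The operator $S_i$ couples two cells only if both touch a common cell. Hence $(1-\alpha t_iS_i)\Sigma_iw$ on $T$ depends only on $w$ on cells $T'$ that contain a point $\Phi_{t_i}(x)$ with $x\in\omega_i$ and $|x-x_T|\le3H_i$. The number of these cells is bounded. By \eqref{EQ:cone}, $t_ib_i(x)\cdot e\ge5H_i$. Therefore
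\[
 x_{T'}\cdot e\le x_T\cdot e+3H_i-5H_i+H_i<x_T\cdot e.\qedhere
\]
\end{proof}

\subsection{Multigrid algorithm}

The remaining components are point smoothers. Let $J$ be the inverse of the diagonal of the Gram matrix of $\|\cdot\|_\delta$ in the standard basis of $X$. By scaling, $\langle J^{-1}U,U\rangle\cong\|U\|_\delta^2$.

On the coarse levels we smooth only where viscosity dominates. Set
\[
 \varrho=1+\min\{|b|^2/\nu,\ |b|/h\}.
\]
A Lagrange node $x$ of level $\ell$ is \emph{active} if $\ell=L$ or $\Lambda^2h_\ell^2\varrho(x)\le\nu$. Let $\mathcal B_\ell$ be the set of nodal basis functions $\phi$ of $V_\ell$ whose node $x_\phi$ is active. For $\rho\in V_L'$ we put
\[
 B_+\rho=\sum_{\ell=0}^L\sum_{\phi\in\mathcal B_\ell}\frac{\rho(\phi)}{h_\ell^d\,(\nu h_\ell^{-2}+\varrho(x_\phi))}\,\phi .
\]
This is a truncated BPX operator \cite{BPX90}. Finally, let $R_iv=I_{\ell_i}(\eta_iv)\in V^i\subset V_L$ for $v\in V_{\ell_i}$. The preconditioner $B\colon X_0'\to X_0$ is
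\begin{equation}\label{EQ:B}
 B=\Pi\Bigl[J+\iota\Bigl(B_++\sum_iR_iO_iA_i^{-1}O_i^tR_i^t\Bigr)\iota^t\Bigr]\Pi^t .
\end{equation}
It acts on a residual as follows.
\begin{enumerate}
\item Apply $\Pi^t$ and restrict the result to $V_L,\dots,V_0$.
\item Perform one Jacobi step on $X$, and one at the active nodes of each level.
\item For each class $i$, perform one downwind sweep on level $\ell_i$.
\item Prolongate and add all corrections, and apply $\Pi$.
\end{enumerate}

\subsection{Main convergence result}

We apply GMRES in the inner product of $\en\cdot$ to \eqref{EQ:discrete}, preconditioned from the left by $B$ and started at any $U_0\in X_0$. All iterates $U_k$ are exactly divergence-free.

\begin{theorem}\label{TH:main}
There are constants $C$ and $k_0$, independent of $\nu\in(0,1]$ and of $L$, such that
\begin{equation}\label{EQ:main}
 \en{U-U_k}\le C\,4^{-\lfloor k/k_0\rfloor}\,\en{U-U_0}\qquad\forall k\ge0 .
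\end{equation}
They depend on the wind only through $\Lambda$. The estimate remains true if GMRES is restarted every $k_0$ steps and the symmetric problems of Section~\ref{SEC:projection} are solved inexactly as in Section~\ref{SEC:cost}. In this form, the method reduces the error by a factor $\varepsilon\le1/2$ in
\[
 O\bigl(N\log N\,\log(1/\varepsilon)\bigr)
\]
operations, uniformly in $\nu$.
\end{theorem}

We derive \eqref{EQ:main} from three conditions, which are required for all $U,V\in X_0$.
\begin{itemize}
\item Stability of the discretization:
\begin{equation}\label{A1}\tag{A1}
 a(U,U)\ge0,\qquad\en U\lesssim\sup_{0\ne U'\in X_0}\frac{a(U,U')}{\en{U'}}.
\end{equation}
\item Coercivity of the preconditioner: $P=B^{-1}$ exists, and
\begin{equation}\label{A2}\tag{A2}
 \langle PU,U\rangle\gtrsim\en U^2 .
\end{equation}
\item Bounded defect:
\begin{equation}\label{A3}\tag{A3}
 |\langle(P-A)U,V\rangle|\lesssim\en U\,\en V .
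\end{equation}
\end{itemize}
These conditions do not confine the field of values of $BA$ to a half plane. They do keep its spectrum away from the negative real axis, which suffices for polynomial acceleration, cf.~\cite{Nev93}. We give a direct proof.

\begin{lemma}\label{LEM:gmres}
Conditions \eqref{A1}--\eqref{A3} imply \eqref{EQ:main}, with or without restarts.
\end{lemma}
\begin{proof}
All operator norms are induced by $\en\cdot$. For $0\le\theta\le1$ let $P_\theta=\theta A+(1-\theta)P$. If $1-\theta$ is below a small constant, then $P_\theta=A+(1-\theta)(P-A)$ has a bounded inverse by \eqref{A1}, \eqref{A3}, and a Neumann series. Otherwise $P_\theta$ is uniformly coercive by \eqref{A1} and \eqref{A2}. Thus $K=1-BA$ satisfies
\[
 \|(1-\theta K)^{-1}K\|=\|P_\theta^{-1}(P-A)\|\le C_0\qquad(0\le\theta\le1)
\]
with $1\le C_0\lesssim1$. In particular, $BA$ and its inverse have norm at most $1+C_0$.

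Let $m=\lceil5C_0\rceil$ and $\theta_j=j/m$. We construct polynomials $q_j$ of degree less than $2^j$ such that $r_j(x)=1-(1-\theta_jx)q_j(x)$ satisfies $\|r_j(K)\|\le1/4$. We start with $q_0=1$. Given $q_j$, we have
\[
 \|Kq_j(K)\|=\|(1-\theta_jK)^{-1}K(1-r_j(K))\|\le5C_0/4 .
\]
Hence $\tilde r=1-(1-\theta_{j+1}x)q_j=r_j+xq_j/m$ satisfies $\|\tilde r(K)\|\le1/2$. The choice $q_{j+1}=(1+\tilde r)q_j$ gives $r_{j+1}=\tilde r^2$ and completes the induction.

The polynomial $Q(x)=r_m(1-x)$ has degree at most $k_0=2^m$, and it satisfies $Q(0)=1$ and $\|Q(BA)\|\le1/4$. GMRES minimizes $\en{BA(U-U_k)}$. This quantity therefore never increases, and it decreases by a factor $4$ in every cycle of $k_0$ steps. We obtain \eqref{EQ:main} with $C=(1+C_0)^2$.
\end{proof}

\section{Proof of \eqref{A1}}\label{SEC:a1}

The streamline derivative of $u\in Z$ is not an admissible test function, but it is close to one. For $d=2$ we use the conventions $v\times q=v_1q_2-v_2q_1$ and $\curl\psi=(\partial_2\psi,-\partial_1\psi)$.

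\begin{lemma}\label{LEM:lie}
Let $v\in V_L$, and let $q$ be a Lipschitz vector field. Then $z=\curl I_L(v\times q)$ lies in $Z$, and
\[
 \|z-q\cdot\nabla v+q\Div v\|_T\lesssim\|\nabla q\|_{L^\infty(T)}\|v\|_T\qquad\forall T\in\mesh_L .
\]
\end{lemma}
\begin{proof}
The function $I_L(v\times q)$ is continuous, piecewise of degree $p$, and zero on $\partial\Omega$. Hence $z\in Z$. If $q$ is constant on $T$, the interpolation is exact on $T$ and the left-hand side vanishes. We may therefore replace $q$ by $q-q(x_T)$, and the claim follows from an inverse inequality.
\end{proof}

\begin{lemma}
Condition \eqref{A1} holds.
\end{lemma}
\begin{proof}
Nonnegativity is part of Lemma~\ref{LEM:basic}. Let $U\in X_0$, and apply Lemma~\ref{LEM:lie} with $v=\avg u$ and $q=\delta b$. We have $|\nabla q|\lesssim\delta+\delta h|b|/\kappa\lesssim\delta$ and $\Div v=\Div(v-u)$. An inverse inequality, \eqref{EQ:weights}, and \eqref{EQ:b3} give
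\[
 \|\delta^{-1/2}(z-\delta b\cdot\nabla_hu)\|\lesssim\|\delta^{1/2}|b|\nabla_h(v-u)\|+\|v\|\lesssim\|\delta^{-1/2}(v-u)\|+\|v\|\lesssim\|U\|_a .
\]
Thus $V=(z,0)\in X_0$ satisfies $\en V\lesssim\|V\|_\delta\lesssim\en U$, and by \eqref{EQ:b1},
\[
 \|\delta^{1/2}b\cdot\nabla_hu\|^2\le a(U,V)+C\|U\|_a\en U .
\]
We add $\|U\|_a^2$, use $\Div u=0$, and apply Young's inequality. This yields $\en U^2\le2a(U,V+C'U)$ with $C'\lesssim1$, which proves the claim.
\end{proof}

\section{Proof of \eqref{A2} and \eqref{A3}}\label{SEC:a23}

\subsection{A nonsymmetric fictitious space lemma}

Let $\mathcal X$ and $\mathcal Y$ be finite dimensional Hilbert spaces with bilinear forms $a_{\mathcal X}$ and $a_{\mathcal Y}$. These forms need not be uniformly bounded. We say that $(\mathcal Y,a_{\mathcal Y})$ \emph{represents} $(\mathcal X,a_{\mathcal X})$ \emph{through} $R\colon\mathcal Y\to\mathcal X$ if $R$ has a right inverse $E$ such that $\|R\|+\|E\|\lesssim1$ and
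\begin{equation}\label{EQ:rep}
 |a_{\mathcal Y}(Eu,y)-a_{\mathcal X}(u,Ry)|+|a_{\mathcal Y}(y,Eu)-a_{\mathcal X}(Ry,u)|\lesssim\|u\|_{\mathcal X}\|y\|_{\mathcal Y}
\end{equation}
for all $u\in\mathcal X$ and $y\in\mathcal Y$. By the triangle inequality, representations can be composed. By the Cauchy--Schwarz inequality, an orthogonal sum of any number of representations with uniform constants is a representation.

\begin{lemma}\label{LEM:fict}
Let $(\mathcal Y,a_{\mathcal Y})$ represent $(\mathcal X,a_{\mathcal X})$ through $R$, and let $a_{\mathcal Y}(y,y)\gtrsim\|y\|_{\mathcal Y}^2$. Denote the operator of $a_{\mathcal Y}$ by $A_{\mathcal Y}$. Then $RA_{\mathcal Y}^{-1}R^t$ has an inverse $P$, and
\[
 \langle Pu,u\rangle\gtrsim\|u\|_{\mathcal X}^2,\qquad|\langle Pu,v\rangle-a_{\mathcal X}(u,v)|\lesssim\|u\|_{\mathcal X}\|v\|_{\mathcal X}.
\]
\end{lemma}
\begin{proof}
For $\rho\in\mathcal X'$ let $y=A_{\mathcal Y}^{-1}R^t\rho$ and $u=Ry$. Then
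\[
 \rho(u)=a_{\mathcal Y}(y,y)\gtrsim\|y\|_{\mathcal Y}^2\gtrsim\|u\|_{\mathcal X}^2 .
\]
Since $R^t$ is injective, $P$ exists, $Pu=\rho$, and the first bound holds.

The element $z=y-Eu$ satisfies $Rz=0$, so $a_{\mathcal Y}(y,z)=0$. By \eqref{EQ:rep},
\[
 \|z\|_{\mathcal Y}^2\lesssim a_{\mathcal Y}(z,z)=-a_{\mathcal Y}(Eu,z)\lesssim\|u\|_{\mathcal X}\|z\|_{\mathcal Y}.
\]
Thus $\|y\|_{\mathcal Y}\lesssim\|u\|_{\mathcal X}$. Finally, $\langle Pu,v\rangle-a_{\mathcal X}(u,v)=a_{\mathcal Y}(y,Ev)-a_{\mathcal X}(Ry,v)$, and \eqref{EQ:rep} gives the second bound.
\end{proof}

We now build a chain of representations that leads from $(X_0,a)$ to the sweeps and the smoothers. Unless another norm is named, $X_0$, $X$, $V_L$, and $V^i$ carry the energy norm.

\subsection{Removing the divergence constraint}

The first lemma is a weighted interior regularity estimate for discrete gradients. The weight vanishes on the boundary, which is why no regularity of the domain is needed.

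\begin{lemma}\label{LEM:regularity}
Let $g\in W$ be $L^2$-orthogonal to $Z$. Let $\vartheta$ be a Lipschitz function with $|\nabla\vartheta|\lesssim1$ and $\vartheta=0$ on $\partial\Omega$. Then
\[
 |\vartheta g|_{1,h}\lesssim\Theta:=\|\vartheta\Div g\|+\|g\| .
\]
\end{lemma}
\begin{proof}
Extend $y=\vartheta g$ by zero. Then $y\in H(\Div,\mathbb R^d)$ and $\|\Div y\|\lesssim\Theta$. Let $y_0$ be the solenoidal part of $y$ in the Helmholtz decomposition of $L^2(\mathbb R^d)^d$. Let $H=mh$, where $m\ge1$ will be fixed below. Until then, constants do not depend on $m$. With the unitary Fourier transform, define $w$, $\bar y$, and $\Xi\ge0$ by
\[
 \hat w=\sigma\hat y_0,\qquad\sigma(\xi)=\frac{H^2|\xi|^2}{1+H^2|\xi|^2},\qquad\bar y=y-w,\qquad\Xi^2=(y,w)=\int\sigma|\hat y_0|^2 .
\]
The field $w$ is solenoidal, so $w=\curl\psi$ with $|\hat\psi|=|\hat w|/|\xi|$. We have $\sigma^2\le\sigma$, $\sigma^2/|\xi|^2\le H^2\sigma$, and $|\xi|^2(1-\sigma)^2\le\sigma/H^2$. Hence, on $\mathbb R^d$,
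\begin{equation}\label{EQ:fourier}
 \|w\|=\|\nabla\psi\|\le\Xi,\qquad\|\psi\|\le H\Xi,\qquad\|\nabla\bar y\|\le\|\Div y\|+\Xi/H .
\end{equation}

From now on, all norms are taken over $\Omega$. Let $\epsilon=h\Theta+\Xi/m$, so that $h\|\nabla\bar y\|\lesssim\epsilon$. We apply Lemma~\ref{LEM:super} to $y$ and Lemma~\ref{LEM:interp} to $\bar y$, and then an inverse inequality to $\Idiv w$. This gives
\begin{equation}\label{EQ:werr}
 \|w-\Idiv w\|+h\|\nabla_h(w-\Idiv w)\|\lesssim\epsilon,\qquad h\|\nabla_hw\|\lesssim\Xi+\epsilon .
\end{equation}
We split $\Xi^2=(y,w-\Idiv w)+(y,\Idiv w)$.

On each cell, $w-\Idiv w$ is solenoidal, and its normal component is orthogonal to linear functions on every face. By the divergence theorem, it has mean zero on the cell. We write $y=w+\bar y$ and subtract the cell means of $\bar y$ to obtain
\[
 |(y,w-\Idiv w)|\lesssim(\|w\|+h\|\nabla\bar y\|)\,\epsilon\lesssim(\Xi+\epsilon)\,\epsilon .
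\]

For the second term, we have $\Idiv w=\curl\psi_h$ with $\psi_h=\Icurl\psi$. Lemma~\ref{LEM:interp}, \eqref{EQ:fourier}, and \eqref{EQ:werr} give $\|\psi_h\|\lesssim h(m\Xi+\epsilon)$. Since $\vartheta$ vanishes on $\partial\Omega$, the field $\curl\Icurl(\vartheta\psi_h)$ lies in $Z$ and is orthogonal to $g$. The product rule and Lemma~\ref{LEM:super} yield
\[
 |(y,\Idiv w)|=\bigl|\bigl(g,\vartheta\curl\psi_h-\curl\Icurl(\vartheta\psi_h)\bigr)\bigr|\lesssim\|g\|\,\|\psi_h\|\lesssim h\Theta\,(m\Xi+\epsilon).
\]

Altogether, $\Xi^2\lesssim\Xi^2/m+m\,h\Theta\,\Xi+h^2\Theta^2$. We fix $m$ so large that the first term can be absorbed, and get $\Xi\lesssim h\Theta$. Consequently,
\[
 \|\nabla\bar y\|+\|\nabla_hw\|+h^{-1}\|w\|\lesssim\Theta .
\]
This bounds $\|\nabla_hy\|$. On interior faces $[y]=[w]$, which is bounded by the scaled trace inequality. On boundary faces $y=0$.
\end{proof}

\begin{lemma}\label{LEM:G}
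For $w\in W$, the fields $g=Gw$ and $y=\avg g$ satisfy
\[
 \|g\|+\|y\|+\|\kappa^{1/2}\nabla_hg\|+\|\kappa^{1/2}\nabla y\|+\|\delta^{-1/2}(g-y)\|\lesssim\Theta_w:=\|w\|+\|\kappa^{1/2}\Div w\| .
\]
In particular, $\en{(g,\gamma y)}\lesssim\Theta_w$, and $\Pi$ is uniformly bounded in the energy norm.
\end{lemma}
\begin{proof}
Recall that $\kappa^{1/2}$ is Lipschitz. By Lemma~\ref{LEM:avg} and inverse inequalities, it suffices to show
\begin{equation}\label{EQ:gbound}
 \|g\|+|\kappa^{1/2}g|_{1,h}\lesssim\Theta_w .
\end{equation}
Since $b$ vanishes on the boundary, the layer $D=\bigcup_xD_x$ satisfies
\begin{equation}\label{EQ:layer}
 |b|\le\Lambda r,\qquad\kappa\cong r^2\cong\nu+h^2\qquad\text{on }D .
\end{equation}
The gradient of $\chi$ is supported in $D$, so $\kappa^{1/2}|\nabla\chi|\lesssim1$. Moreover, $\chi=0$ on $\partial\Omega$. By \eqref{EQ:g0}, Lemma~\ref{LEM:regularity} applies to $g_0$ and $\vartheta=\chi\kappa^{1/2}$, and it gives $|\kappa^{1/2}\chi g_0|_{1,h}\lesssim\Theta_w$. Lemma~\ref{LEM:super} and the trace inequality give
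\[
 \|\Idiv(\chi g_0)\|+\bigl|\kappa^{1/2}\bigl(\Idiv(\chi g_0)-\chi g_0\bigr)\bigr|_{1,h}\lesssim\|g_0\| .
\]
Thus $\Idiv(\chi g_0)$ satisfies \eqref{EQ:gbound}. For the local fields, Lemmas~\ref{LEM:interp} and~\ref{LEM:div} give
\[
 \|g_x\|+r|g_x|_{1,h}\lesssim r\|\Div(\varphi_xg_0)\|\lesssim r\|\Div w\|_{D_x}+\|g_0\|_{D_x}.
\]
We sum the squares, using \eqref{EQ:layer} and the bounded overlap of the patches. This proves \eqref{EQ:gbound}. The last assertion follows from \eqref{EQ:weights}.
\end{proof}

The next lemma is the commutation property announced in the introduction.

\begin{lemma}\label{LEM:constraint}
$(X,a)$ represents $(X_0,a)$ through $\Pi$.
\end{lemma}
\begin{proof}
We take the inclusion for $E$. Let $U\in X_0$ and $(w,\mu)\in X$. Put $v=\avg u$, $g=Gw$, and $y=\avg g$, so that $(1-\Pi)(w,\mu)=(g,\gamma y)$. By \eqref{EQ:b4}, Lemma~\ref{LEM:G}, and the skew-symmetry of $c$, both parts of \eqref{EQ:rep} follow from
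\begin{equation}\label{EQ:comm}
 |c(v,y)|\lesssim\en U\,\Theta_w .
\end{equation}
Let $z=\curl I_L(v\times b)\in Z$. Lemma~\ref{LEM:lie} and $(z,g_0)=0$ give
\[
 c(v,y)=(\Div v,b\cdot y)+(z,y-g)+(z,g-g_0)+O(\|v\|\,\|y\|).
\]
We estimate the three products in turn, using Lemma~\ref{LEM:G}.

Since $\Div u=0$ and $|b|\le\delta^{-1/2}\kappa^{1/2}$, estimate \eqref{EQ:b3} yields
\[
 |(\Div v,b\cdot y)|=|(v-u,\nabla(b\cdot y))|\lesssim\|\delta^{-1/2}(v-u)\|\bigl(\|y\|+\|\kappa^{1/2}\nabla y\|\bigr)\lesssim\en U\,\Theta_w .
\]
Next, Lemma~\ref{LEM:lie} and $\delta|b|^2\le\kappa$ give $\|\delta^{1/2}z\|\lesssim\en v$. Hence
\[
 |(z,y-g)|\le\|\delta^{1/2}z\|\,\|\delta^{-1/2}(y-g)\|\lesssim\en U\,\Theta_w .
\]
Finally, $g-g_0$ is supported in $D$ and has norm $O(\Theta_w)$. By Lemma~\ref{LEM:lie}, \eqref{EQ:layer}, and an inverse inequality,
\[
 \|z\|_D\lesssim r\|\nabla v\|+\|v\|\lesssim\nu^{1/2}\|\nabla v\|+\|v\|\lesssim\en U .
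\]
This proves \eqref{EQ:comm}.
\end{proof}

\subsection{Multilevel splitting}

We first remove the skeletal unknown. An operator in the place of a form stands for the form that it induces.

\begin{lemma}\label{LEM:skeleton}
The sum $(V_L,c)\oplus(X,J^{-1})$, with the norm $\|\cdot\|_\delta$ on the second summand, represents $(X,a)$ through $(w,V)\mapsto\iota w+V$.
\end{lemma}
\begin{proof}
The right inverse $EU=(\avg u,U-\iota\avg u)$ is bounded by \eqref{EQ:b3}. The first difference in \eqref{EQ:rep} is
\[
 c(\avg u,w)-a(U,\iota w)+\langle J^{-1}(U-\iota\avg u),V\rangle-a(U,V).
\]
It is bounded by \eqref{EQ:b4}, \eqref{EQ:b3}, and \eqref{EQ:b2}. The same estimates bound the second difference.
\end{proof}

Next we introduce, for $v\in H^1_0(\Omega)^d$, the stronger norm
\[
 \|v\|_+^2=\|\kappa^{1/2}\nabla v\|^2+\|\varrho^{1/2}v\|^2 .
\]
We always have $\delta\le\varrho^{-1}$. Where $h|b|\ge\nu$, we have $\kappa\le2h^2\varrho$. Elsewhere, $|b|^2\le\nu\varrho$ and $\kappa\le2\nu+h^2$. It follows that
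\begin{gather}
 \en v^2\cong\|v\|^2+\nu\|\nabla v\|^2+\|\varrho^{-1/2}b\cdot\nabla v\|^2+\|\kappa^{1/2}\Div v\|^2,\label{EQ:rho}\\
 \en v\lesssim\|v\|_+,\qquad|c(u,v)|=|c(v,u)|\lesssim\en u\,\|v\|_+ .\label{EQ:plus}
\end{gather}
In the last bound, $\en u$ may be restricted to the support of $v$. With an inverse inequality we also get $\|v\|_+^2\cong\nu\|\nabla v\|^2+\|\varrho^{1/2}v\|^2$ on $V_L$.

\begin{lemma}\label{LEM:Bplus}
For all $v\in V_L$ we have $\langle B_+^{-1}v,v\rangle\cong\|v\|_+^2$.
\end{lemma}
\begin{proof}
Differentiation gives $|\nabla\varrho|\le2\Lambda/h$ and $|\nabla\varrho^{1/2}|\le\Lambda\nu^{-1/2}$. As $\varrho\ge1$, it varies by a bounded factor on each cell of $\mesh_L$. If $\Lambda h_\ell\le\nu^{1/2}$, it varies by at most a factor $4$ on each cell of $\mesh_\ell$. If $\Lambda h_\ell>\nu^{1/2}$ and $\ell<L$, then level $\ell$ has no active nodes. For $\ell<L$ we conclude:
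\begin{enumerate}
\item[(i)] $\varrho\lesssim\nu h_\ell^{-2}$ on the cells that have an active node;
\item[(ii)] $\nu h_\ell^{-2}\lesssim\varrho$ on the union $\Gamma_\ell$ of the cells that have an inactive node;
\item[(iii)] $\operatorname{span}\mathcal B_\ell\subset\operatorname{span}\mathcal B_{\ell+1}$.
\end{enumerate}
By the additive Schwarz identity and the $L^2$ stability of nodal bases, $\langle B_+^{-1}v,v\rangle$ is equivalent to the minimum of
\begin{equation}\label{EQ:split}
 \|\varrho^{1/2}w_L\|^2+\sum_{\ell=0}^L\nu h_\ell^{-2}\|w_\ell\|^2
\end{equation}
over all decompositions $v=\sum_\ell w_\ell$ with $w_\ell\in\operatorname{span}\mathcal B_\ell$.

For any such decomposition, \eqref{EQ:split} bounds $\nu\|\nabla v\|^2$ by Lemma~\ref{LEM:bpx}. By (i), at each point the sum of $\varrho h_\ell^2/\nu$ over the levels $\ell<L$ with $w_\ell\ne0$ is a bounded geometric series. The Cauchy--Schwarz inequality shows that \eqref{EQ:split} also bounds $\|\varrho^{1/2}v\|^2$.

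Conversely, let $v_\ell$ be the $L^2$ projection of $v$ onto $V_\ell$. Let $y_\ell$ arise from $v_\ell$ by setting the values at inactive nodes to zero. Then $y_L=v$, and we put $y_{-1}=0$. By (iii), $w_\ell=y_\ell-y_{\ell-1}$ is an admissible decomposition. For $0\le\ell<L$ we have $\|v_\ell-y_\ell\|\lesssim\|v_\ell\|_{\Gamma_\ell}$, and thus $\|v-y_\ell\|\lesssim\|v-v_\ell\|+\|v\|_{\Gamma_\ell}$. Lemma~\ref{LEM:bpx}, (ii), and another geometric series give
\[
 \sum_{\ell=0}^L\nu h_\ell^{-2}\|w_\ell\|^2\lesssim\nu\|v\|^2+\sum_{\ell=0}^{L-1}\nu h_\ell^{-2}\|v-y_\ell\|^2\lesssim\|v\|_+^2 .
\]
On the support of $y_{L-1}$ we have $\varrho\lesssim\nu h^{-2}$, and elsewhere $w_L=v$. Hence $\|\varrho^{1/2}w_L\|\lesssim\|v\|_+$ as well.
\end{proof}

\begin{lemma}\label{LEM:classes}
The sum $(V_L,B_+^{-1})\oplus\bigoplus_i(V^i,c)$, with the norm $\|\cdot\|_+$ on the first summand, represents $(V_L,c)$ through $(v_+,(v_i))\mapsto v_++\sum_iR_iv_i$.
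\end{lemma}
\begin{proof}
By \eqref{EQ:Ht} and \eqref{EQ:cone}, we have on $\omega_i^*$
\begin{equation}\label{EQ:local}
 \kappa\cong\beta_iH_i,\qquad\varrho\cong\beta_i/H_i\cong t_i^{-1},\qquad(|b|+\kappa^{1/2})|\nabla\eta_i|\lesssim1 .
\end{equation}
Thus multiplication by $\eta_i$ is bounded in $\en\cdot$ and in $\|\cdot\|_+$, and it only involves values on $\omega_i$. Lemma~\ref{LEM:super} gives
\begin{equation}\label{EQ:Ri}
 \|R_iv-\eta_iv\|_+\lesssim(H_i/\beta_i)^{1/2}\|v\|_{\omega_i}\lesssim\|v\|_{\omega_i}\qquad\forall v\in V_{\ell_i}.
\end{equation}
For $u\in V_L$ let $E_iu=R_iQ_{\ell_i}u\in V^i$, with the operators $Q_\ell$ of Lemma~\ref{LEM:bpx}. If $\ell_i=L$, then $Q_{\ell_i}u=u$. Otherwise $\beta_iH_i\le\nu$, so the $\|\cdot\|_+$ norm of $u-Q_{\ell_i}u$ on $\omega_i$ is bounded by a multiple of $\nu^{1/2}\|\nabla u\|_{\omega_i^*}$. In both cases, \eqref{EQ:Ri} yields
\begin{equation}\label{EQ:Ei}
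 \|E_iu-\eta_iu\|_+\lesssim\en u_{\omega_i^*}.
\end{equation}
By \eqref{EQ:plus}, we get $\en{R_iv_i}\lesssim\en{v_i}$ and $\en{E_iu}\lesssim\en u_{\omega_i^*}$.

We define $Eu=(E_+u,(E_iu))$, where
\[
 E_+u=u-\sum_iR_iE_iu=\eta_*^2u+\sum_i\bigl[\eta_i(\eta_iu-E_iu)+(\eta_iE_iu-R_iE_iu)\bigr].
\]
On the support of $\eta_*$ we have $|b|\lesssim\sqrt\nu+h$. There, $\varrho\lesssim1$, $\kappa\lesssim\nu+h^2$, and $\kappa|\nabla\eta_*|^2\lesssim1$. An inverse inequality gives $\|\eta_*^2u\|_+\lesssim\en u$. Together with \eqref{EQ:Ri}, \eqref{EQ:Ei}, and the bounded overlap of the sets $\omega_i^*$, this shows $\|E_+u\|_+\lesssim\en u$. Hence $E$ is bounded, and by the bounded overlap so is the map in the statement.

It remains to check \eqref{EQ:rep}. The terms $\langle B_+^{-1}E_+u,v_+\rangle$ and $c(u,v_+)$ are bounded by Lemma~\ref{LEM:Bplus} and \eqref{EQ:plus}. For each class,
\[
 c(E_iu,v_i)-c(u,R_iv_i)=c(E_iu-\eta_iu,v_i)+((b\cdot\nabla\eta_i)u,v_i)+c(u,\eta_iv_i-R_iv_i).
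\]
By \eqref{EQ:plus} and \eqref{EQ:local}--\eqref{EQ:Ei}, this is $O(\en u_{\omega_i^*}\en{v_i})$, and we can sum over $i$. The second difference in \eqref{EQ:rep} follows because $c$ is skew-symmetric and $B_+$ is symmetric.
\end{proof}

\subsection{Analysis of the sweeps}

We equip $Y^i$ with the norm given by $\|w\|_i^2=\|w\|^2+s_i(w,w)$. By \eqref{EQ:rho}, \eqref{EQ:local}, the bound $|b-b_i|\lesssim H_i$, and an inverse inequality,
\begin{equation}\label{EQ:inorm}
 \|w\|_i^2\cong\en{O_iw}^2+t_i^{-1}\|w-O_iw\|^2 .
\end{equation}

\begin{lemma}\label{LEM:sweep}
For all $w,z\in Y^i$,
\[
 a_i(w,w)\gtrsim\|w\|_i^2,\qquad|a_i(w,z)-c(O_iw,O_iz)|\lesssim\|w\|_i\|z\|_i .
\]
In particular, $(Y^i,a_i)$ represents $(V^i,c)$ through $O_i$, with the inclusion as right inverse.
\end{lemma}
\begin{proof}
We write $t=t_i$ and take all integrals over $\mathbb R^d$. With $y=(1-\alpha tS_i)\Sigma_iw$,
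\[
 t\,a_i(w,w)=t\|w\|^2+\tfrac12\|w-y\|^2+\tfrac12\bigl(\|w\|^2-\|y\|^2\bigr).
\]
We have $1-(1-x)^2\ge x(1-x)^2$ on $[0,1]$, and this interval contains the spectrum of $\alpha tS_i$. Therefore
\[
 \|w\|^2-\|y\|^2\ge\|\Sigma_iw\|^2-\|y\|^2\ge\alpha t\,s_i(y,y).
\]
Coercivity follows from $s_i(w,w)\lesssim s_i(y,y)+t^{-1}\|w-y\|^2$.

For the second bound, let $v\in V^i$ and $0\le s\le t$. For almost every $x$,
\[
 v(x)-v(\Phi_s(x))=\int_0^sb_i(x)\cdot(\nabla v)(\Phi_\sigma(x))\,\mathrm d\sigma .
\]
If $\Phi_\sigma(x)\in\omega_i$, then $|b_i(x)|\le2|b_i(\Phi_\sigma(x))|\le6\beta_i$, and hence $|b_i(x)-b(\Phi_\sigma(x))|\lesssim H_i$. With an inverse inequality we obtain
\begin{equation}\label{EQ:shift}
 \Bigl\|v-v\circ\Phi_s-\int_0^s(b\cdot\nabla v)\circ\Phi_\sigma\,\mathrm d\sigma\Bigr\|\lesssim t\|v\| .
\end{equation}
By \eqref{EQ:rho} and \eqref{EQ:local}, we have $t^{1/2}\|b\cdot\nabla v\|\lesssim\en v$. This gives the first of the bounds
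\begin{equation}\label{EQ:shift2}
 \|v-v\circ\Phi_s\|\lesssim t^{1/2}\en v,\qquad|(q-q\circ\Phi_s,v)|\lesssim t^{1/2}\|q\|\,\en v\quad\forall q\in L^2(\mathbb R^d)^d .
\end{equation}
The second follows from the first, because $\det\nabla\Phi_s=1+O(t)$ and
\[
 (q-q\circ\Phi_s,v)=\bigl(q\circ\Phi_s,\ (\det\nabla\Phi_s)\,v\circ\Phi_s-v\bigr).
\]

Now let $u=O_iw$ and $v=O_iz$. By \eqref{EQ:inorm} and \eqref{EQ:shift2},
\begin{equation}\label{EQ:shift3}
 \|w-w\circ\Phi_t\|+\|w-\Sigma_iw\|\lesssim t^{1/2}\|w\|_i,\qquad\text{and thus}\qquad\|\Sigma_iw\|_i\lesssim\|w\|_i .
\end{equation}
We write $\approx$ for equality up to $O(\|w\|_i\|z\|_i)$. Then
\begin{align*}
 a_i(w,z)&=(w,z)+\alpha s_i(\Sigma_iw,z)+t^{-1}(w-\Sigma_iw,z)\\
 &\approx t^{-1}(w-w\circ\Phi_t,z)&&\text{by \eqref{EQ:shift3}, }(1-\Lambda t)^{d/2}=1+O(t),\\
 &\approx t^{-1}(w-w\circ\Phi_t,v)&&\text{by \eqref{EQ:shift3} and \eqref{EQ:inorm},}\\
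 &\approx t^{-1}(u-u\circ\Phi_t,v)&&\text{by \eqref{EQ:shift2} with }q=w-u,\\
 &\approx t^{-1}\int_0^t((b\cdot\nabla u)\circ\Phi_\sigma,v)\,\mathrm d\sigma&&\text{by \eqref{EQ:shift},}\\
 &\approx c(u,v)&&\text{by \eqref{EQ:shift2} with }q=b\cdot\nabla u .
\end{align*}
This is the second bound.
\end{proof}

\begin{lemma}\label{LEM:a23}
Conditions \eqref{A2} and \eqref{A3} hold.
\end{lemma}
\begin{proof}
We compose the representations of Lemmas~\ref{LEM:constraint}, \ref{LEM:skeleton}, \ref{LEM:classes}, and~\ref{LEM:sweep}. It follows that
\[
 (\mathcal Y,a_{\mathcal Y})=(X,J^{-1})\oplus(V_L,B_+^{-1})\oplus\bigoplus_i(Y^i,a_i)
\]
represents $(X_0,a)$ through
\[
 R(V,v_+,(w_i))=\Pi\Bigl[V+\iota\Bigl(v_++\sum_iR_iO_iw_i\Bigr)\Bigr].
\]
The summands are uniformly coercive in the norms $\|\cdot\|_\delta$, $\|\cdot\|_+$, and $\|\cdot\|_i$, respectively. Since $RA_{\mathcal Y}^{-1}R^t$ is the operator \eqref{EQ:B}, Lemma~\ref{LEM:fict} gives the claim.
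\end{proof}

\section{Computational cost}\label{SEC:cost}

We have proved \eqref{EQ:main} for the exact projection $\Pi$. It remains to replace the exact solves and to count the operations. As usual, the matrices of $a$ and of the energy product are taken as given, and evaluating $b$ at a point costs $O(1)$ operations.

\begin{lemma}\label{LEM:inexact}
There is a linear map $\hat G\colon W\to W$ that vanishes on $Z$ and satisfies
\[
 \Div\hat Gw=\Div w,\qquad\|\hat Gw-Gw\|\lesssim h\|w\| .
\]
Both $\hat G$ and its transpose can be applied in $O(N\log N)$ operations.
\end{lemma}
\begin{proof}
The fields $g_0$ and $g_x$ solve symmetric saddle point problems whose matrices contain neither $b$ nor $\nu$. The problem for $g_0$ is uniformly stable with the $L^2$ norm for the flux and the broken $H^1$ seminorm for the pressure \cite{RVW96}. By Lemma~\ref{LEM:div}, the problems for $g_x$ are uniformly stable with $|\cdot|_{1,h}$ for the velocity and the $L^2$ norm for the pressure. Their total size is $O(N)$.

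These norms have spectrally equivalent preconditioners of linear cost. For $L^2$ one takes a diagonal matrix. For the broken $H^1$ norms one adds a Jacobi step to the BPX operator of the continuous subspace \cite{BPX90,Osw94,Xu96}. The preconditioned saddle point operators are self-adjoint, and the moduli of their eigenvalues are uniformly bounded above and below \cite{MW11}. Richardson's iteration for the squared systems, started at zero, is therefore a linear method with a uniform rate. All norms involved are equivalent up to powers of $N$. Thus, for any fixed $m$, we obtain from $O(\log N)$ steps a linear map $\tilde G$ that depends only on $\Div w$ and satisfies $\|\tilde Gw-Gw\|\le N^{-m}\|w\|$.

Next, the map $\Div\colon W\to\Div W$ has a linear right inverse $\mathcal R$ of cost $O(N)$ whose norm is bounded by a power of $N$. To apply it, we route the cell integrals along a spanning tree of the dual graph by lowest order Raviart--Thomas fluxes, and correct the remainder by cell bubbles. We set
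\[
 \hat Gw=\tilde Gw+\mathcal R\Div(w-\tilde Gw).
\]
Then $\hat G-G=(1-\mathcal R\Div)(\tilde G-G)$, which gives the error bound if $m$ is large enough. The transpose is applied by running the transposed steps in reverse order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main}]
Let $\hat\Pi$ be defined by \eqref{EQ:Pi} with $\hat G$ in place of $G$. It is again a projection onto $X_0$. Since $\delta^{-1/2}\lesssim h^{-1}$, we have $\|(\hat\Pi-\Pi)V\|_\delta\lesssim\en V$. By \eqref{EQ:b2}, Lemma~\ref{LEM:constraint} holds for $\hat\Pi$ as well, and hence so does Lemma~\ref{LEM:a23}. Lemma~\ref{LEM:gmres} now gives \eqref{EQ:main} for both projections.

The grid transfers and the Jacobi steps cost $O(\sum_\ell\#\mesh_\ell)=O(N)$ operations. Every cell of every level belongs to a bounded number of classes. By Lemma~\ref{LEM:triangular}, all sweeps together also cost $O(N)$. The entries of $\Sigma_i$ are integrals of polynomials over polytopes of bounded complexity, because $\Phi_{t_i}$ is affine on each cell. The setup, including sorting and locating cells, thus costs $O(N\log N)$. By Lemma~\ref{LEM:inexact}, a step of restarted GMRES costs $O(N\log N)$. By \eqref{EQ:main}, $O(\log(1/\varepsilon))$ steps suffice.
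\end{proof}

\section{Conclusions}

Exactly divergence-free EDG and HDG discretizations of \eqref{EQ:oseen} can be solved at nearly linear cost, uniformly in the viscosity and for any flow topology. The factor $\log N$ in the cost of a step comes only from the projection, which does not involve the wind.

The proof uses the zeroth-order term in \eqref{EQ:oseen}, the condition $b=0$ on the boundary, and a penalty that also acts on faces parallel to the flow. Steady problems without a zeroth-order term, open boundaries, moving walls, and layer-adapted meshes are not covered. Our bound for $k_0$ is exponential in the constant $C_0$ of Lemma~\ref{LEM:gmres}, so good practical parameters will have to be found by experiment.

\appendix
\section{Used results}

\begin{lemma}[\cite{KP03}]\label{LEM:avg}
For $w\in W$ and $T\in\mesh_L$,
\[
 \|w-\avg w\|_T^2\lesssim h\sum_{F\cap T\ne\emptyset}\|[w]\|_F^2 .
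\]
\end{lemma}

\begin{lemma}\label{LEM:interp}
Let $\Idiv$ be the canonical interpolant onto the $H(\Div)$-conforming fields of degree $p$ on $\mesh_L$. Let $\Icurl$ be the one onto the $H(\curl)$-conforming fields of degree $p+1$, or onto the continuous scalar functions of degree $p+1$ if $d=2$. Both preserve homogeneous boundary conditions, and $\Idiv$ preserves the normal moments up to degree $p$. We have $\Idiv\curl=\curl\Icurl$, and $\Div\Idiv v$ is the cellwise $L^2$ projection of $\Div v$ onto $\Poly_{p-1}$. Moreover,
\begin{align*}
 \|v-\Idiv v\|_T+h\|\nabla(v-\Idiv v)\|_T&\lesssim h\|\nabla v\|_T,\\
 \|\Icurl\psi\|_T&\lesssim\|\psi\|_T+h\|\nabla\psi\|_T+h^2\|\nabla\curl\psi\|_T .
\end{align*}
\end{lemma}
\begin{proof}
For the algebraic properties see \cite[Sect.~5]{AFW06}. The estimates follow by scaling from the boundedness of the degrees of freedom. For the edge moments in three dimensions, this is \cite[Lem.~4.7]{ABDG98} combined with the Sobolev and trace embeddings.
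\end{proof}

\begin{lemma}[Superapproximation]\label{LEM:super}
Let $I$ be one of $I_\ell$, $\Idiv$, $\Icurl$, and let $T$ be a cell of the corresponding mesh with diameter $h_T$. For every shape function $v$ and every Lipschitz function $\eta$,
\[
 \|\eta v-I(\eta v)\|_T+h_T\|\nabla(\eta v-I(\eta v))\|_T\lesssim h_T\|\nabla\eta\|_{L^\infty(T)}\|v\|_T .
\]
\end{lemma}
\begin{proof}
We may replace $\eta$ by $\eta-\eta(x_T)$. The claim then follows from the boundedness of $I$ in the maximum norm and inverse inequalities.
\end{proof}

\begin{lemma}[\cite{SZ90,Osw94}]\label{LEM:bpx}
There are projections $Q_\ell\colon H^1_0(\Omega)^d\to V_\ell$ with
\[
 \|v-Q_\ell v\|_T+h_\ell\|\nabla Q_\ell v\|_T\lesssim h_\ell\|\nabla v\|_{T^*}\qquad\forall T\in\mesh_\ell,
\]
where $T^*$ is the union of the cells touching $T$. For $v\in H^1_0(\Omega)^d$ and $w_\ell\in V_\ell$,
\[
 \sum_\ell h_\ell^{-2}\min_{v_\ell\in V_\ell}\|v-v_\ell\|^2\lesssim\|\nabla v\|^2,\qquad\Bigl\|\nabla\sum_\ell w_\ell\Bigr\|^2\lesssim\sum_\ell h_\ell^{-2}\|w_\ell\|^2 .
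\]
\end{lemma}

\begin{lemma}\label{LEM:div}
Let $w\in W$ be supported in a patch $D_x$ of Section~\ref{SEC:projection}. Then $\|w\|\lesssim r|w|_{1,h}$. Moreover, there is $w'\in W$ supported in $D_x$ with $\Div w'=\Div w$ and $|w'|_{1,h}\lesssim\|\Div w\|$.
\end{lemma}
\begin{proof}
The first bound is the scaled discrete Friedrichs inequality \cite{Bre03}. The patch is a face-connected union of a bounded number of shape regular simplices. Hence there is $v\in H^1_0(D_x)^d$ with $\Div v=\Div w$ and $\|\nabla v\|\lesssim\|\Div w\|$. To construct it, we match the means on these simplices by face bubbles and solve the divergence equation on each simplex \cite{GR86}. We take $w'=\Idiv v$ and use Lemma~\ref{LEM:interp}.
\end{proof}

\end{document}
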